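# The Limits of Ranking in Sponsored Search Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Search platforms trade off revenue, welfare and clicks by tuning a few parameters of a ranking formula. We determine how far this approach can go. For independent regular values, the best worst-case guarantee of any ranking with a bounded number of parameters per advertiser is exactly $1-1/e$. We first give piecewise linear scores, with at most 17 pieces, that attain this fraction of the optimum for every weighting of the three objectives and in every position auction. We then show that no family of scores of finite pseudo-dimension guarantees a larger fraction of the optimal revenue, even for i.i.d. values. With $m$ slots, beating $1-1/e$ by a constant requires $\Omega(\log m)$ parameters per advertiser, and $O(\log m)$ suffice to approach the optimum. Even with one slot, no such family guarantees more than $0.693$ when its parameters are shared across queries.

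## 1. Introduction

A platform that sells advertising slots needs a formula that turns bids into scores. The formula determines which ads appear where, and hence the platform's revenue, the advertisers' welfare and the number of clicks. Myerson [1981] tells us the ideal formula for any weighting of these objectives. However, it involves each advertiser's virtual value function, which can have an almost arbitrary increasing shape.

Platforms use short formulae instead. Starting from the product $b_iw_i$ of bid and relevance, one can add a reserve price, squash the relevance to obtain $b_iw_i^\alpha$ [Lahaie and Pennock 2007], or give each advertiser its own multiplier [Golrezaei et al. 2021]. Roberts, Gunawardena, Kash and Key [2013] proposed the score $(b_i-r)w_i$. They proved that, for every score that is affine in the bid, the lowest symmetric Nash equilibrium (SNE) of the generalised second price (GSP) auction gives the same outcome as the truthful auction with that score. They then compared several formulae by simulating the tradeoffs each one allows.

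Such comparisons leave a basic question open. How much of the optimal tradeoff can *any* short formula secure, and does adding parameters eventually secure all of it? The best general guarantee we know of is one half of the optimal revenue, obtained by adding personalised reserves to the standard ranking [Hartline and Roughgarden 2009].

Our first result is a ranking algorithm that guarantees $1-1/e\approx0.632$. It treats low virtual values with a fixed number of steps. For high ones it essentially multiplies the bid by a random factor, whose distribution turns out to be the one used in online matching. The guarantee holds for all three objectives at once and needs no large-market assumption. An advertiser's score depends only on its own distribution and relevance, so the same parameters serve every query.

Our second result is that no parametric family does better. Following Morgenstern and Roughgarden [2015], we count parameters by pseudo-dimension. The bound then covers reserves, squashing, anchoring, splines with a bounded number of knots and networks of bounded size. It holds even if the parameters are optimised separately for each advertiser with full knowledge of the market. Beyond a constant number of parameters, the guarantee therefore stays at $1-1/e+o(1)$ until their number is of order $\log m$.

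The tight example has many slots. Our third result shows that the loss does not depend on this. With a single slot and parameters shared across queries, the best guarantee lies between $1-1/e$ and $e^{-1/e}\approx0.692$.

## 2. Preliminaries

Our model is the usual Bayesian position auction:

- There are $n$ advertisers and $m$ slots, with slot effects $s_1\geq\dots\geq s_m>0$. We put $s_k=0$ for $k>m$. Advertiser $i$ has relevance $w_i>0$ and receives $w_is_k$ clicks in slot $k$.
- The values per click $\theta_i\geq 0$ are independent. Each has a finite mean and a positive density $f_i$ on an interval. Each is *regular*: the virtual value $\varphi_i(\theta)=\theta-(1-F_i(\theta))/f_i(\theta)$ is non-decreasing.
- A *ranking algorithm* assigns to each advertiser a non-decreasing function $y_i\geq0$ and sorts advertisers by the scores $y_i(b_iw_i)$. A score of zero means exclusion, and ties are broken by index. We write $x_i$ for the slot effect that $i$ receives.
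- Advertiser $i$ makes the truthful payment $w_i\bigl(b_ix_i-\int_0^{b_i}x_i(t,b_{-i})\,dt\bigr)$ and bids its value. For scores $(g_ib_i-h_i)^+$ with $g_i,h_i\geq0$, this is the outcome of the lowest SNE of the GSP auction [Roberts et al. 2013, Section 4].
- A *query* specifies the slot effects, the relevances and the set of eligible advertisers. When there are several queries, one is drawn independently of the values.

We write $\mathbb E[X;U]$ for the expectation of $X$ restricted to the event $U$, and put
$$\gamma=1-1/e,\qquad \kappa=1/\gamma-1=0.5819\ldots$$

Let $R$, $W$ and $C$ denote expected revenue, welfare and click yield. The designer maximises $\alpha_RR+\alpha_WW+\alpha_CC$, with non-negative weights that are not all zero. Define
$$\psi_i=\alpha_R\varphi_i(\theta_i)+\alpha_W\theta_i+\alpha_C,\qquad u_i=(\alpha_R+\alpha_W)\theta_i+\alpha_C .$$
By Myerson's lemma, in any Bayes–Nash equilibrium of an individually rational auction the objective is at most
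$$\mathbb E\Bigl[\sum_i\psi_iw_ix_i\Bigr].\tag{2.1}$$
Equality holds for a ranking algorithm that excludes bids below the support. The optimum, $\mathrm{OPT}$, is attained by ranking by $\psi_i^+w_i$.

Both $\psi$ and $u$ are non-decreasing in $\theta$, and $\psi\leq u$. Since $\mathbb E[\varphi;\theta>p]=p\Pr(\theta>p)$ for $p$ in the support, every upper interval $U$ of values satisfies
$$\mathbb E[\psi;U]\geq t\Pr(U)\qquad\text{whenever }u\geq t\text{ on }U.\tag{2.2}$$

The *pseudo-dimension* of a family $\mathcal Y$ of functions is the largest $d$ for which there are pairs $(z_1,t_1),\dots,(z_d,t_d)$ such that the tests $y(z_j)\geq t_j$ give all $2^d$ outcomes as $y$ ranges over $\mathcal Y$. A ranking algorithm is *drawn from* $\mathcal Y$ if every $y_i$ belongs to $\mathcal Y$.

For example, the possibly discontinuous functions with at most $N$ linear pieces have pseudo-dimension below $3N$. Indeed, affine functions cannot realise all outcomes on three pairs, and among $N$ consecutive triples one lies within a single piece. Reserves, squashing and all the affine scores above use only two pieces, however their coefficients depend on the advertiser.

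## 3. Proposed Ranking Algorithm

We describe the score of one advertiser and drop the index $i$. The difficulty is that a high bid can mean two things. The advertiser may be close to the most it would ever pay, so that $\psi\approx u$ and it should be served. Alternatively, a much higher price may raise the same revenue, so that $\psi\approx0$ and its slot is better used elsewhere. A short formula cannot record which case applies at every price.

We hedge between the cases with a random multiplier $A\in[0,1]$ of density
$$\frac1{1/\gamma-a},\qquad 0\leq a\leq1.$$
Equivalently, $\gamma A=1-e^{X-1}$ with $X$ uniform on $[0,1]$. This is the perturbation of Aggarwal et al. [2011]. The density is increasing, so
$$\Pr(A>z)\geq1-z.\tag{3.1}$$

**Lemma 3.1.** *For every upper interval $U\subseteq\{\psi>0\}$ and every $T\geq0$,*
$$\mathbb E[\psi/\gamma-T;\,U,\,Au>T]\ \geq\ \mathbb E[\psi(1-T/u)^+;U]\ \geq\ \mathbb E[(\psi-T)^+;U].$$

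*Proof.* Fix $A=a>0$. By (2.2), $T\Pr(U,u>T/a)\leq a\,\mathbb E[\psi;U,u>T/a]$. The conditional value of the left side is therefore at least $(1/\gamma-a)\mathbb E[\psi;U,u>T/a]$. The first factor cancels the density of $A$, and integrating over $a$ gives the middle expression. The second inequality follows from $\psi\leq u$. ∎

The multiplier is enough when each advertiser is a negligible part of the market. To cover all markets we add two features: steps for low virtual values, and one random threshold that the score must respect.

Measure $\psi$ and $u$ in units in which $\mathbb E[\psi^+]=1$. Draw $A$ and an independent *pivot* $Z$ with $\Pr(Z>t)=4/t$ for $t\geq4$. Define
$$S=\begin{cases}
0&\text{if }\psi\leq0,\\
\min\{2^{j/2}: j\in\mathbb Z,\ j\geq-6,\ 2^{j/2}\geq\psi\}&\text{if }0<\psi\leq8,\\
\min\{\max\{8,Au\},Z\}&\text{if }8<\psi\leq Z,\\
\max\{8,Au,Z\}&\text{if }\psi>\max\{8,Z\}.
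\end{cases}\tag{3.2}$$
Bids below the support score zero, and the last piece is continued above the support. We convert $S$ back to the original units by multiplying by $\mathbb E[\psi^+]$, and rank by $w_iS_i(b_i)$. The draws are independent across advertisers and are made before bidding.

For every draw, $S$ is non-decreasing in the bid. It has at most 17 linear pieces: the excluded range, 13 steps, a sloping piece, a step at $Z$ and a second sloping piece.

## 4. The Tradeoff Guarantee

**Theorem 4.1.** *For all independent regular values, all objective weights and every query, the ranking (3.2) achieves at least $(1-1/e)\,\mathrm{OPT}$ in expectation. Consequently, for any distribution over queries, some fixed choice of the parameters $(A_i,Z_i)$ achieves this fraction of the expected optimum.*

The same factor applies to all three objectives simultaneously.

**Corollary 4.2.** *Let $(R,W,C)$ be achieved in a Bayes–Nash equilibrium of any individually rational auction. For every $\varepsilon>0$, a lottery over rankings with at most 17 linear pieces has revenue, welfare and click yield at least $\gamma R-\varepsilon$, $\gamma W-\varepsilon$ and $\gamma C-\varepsilon$.*

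*Proof.* Consider the closure of the set of triples dominated by the outcome of such a lottery. It is convex and downward closed. If it omitted $\gamma(R,W,C)$, a separating hyperplane would give non-negative weights contradicting Theorem 4.1. ∎

The proof of Theorem 4.1 takes three lemmas. The first two reduce the auction to an inequality about a single advertiser.

For a set $P$ of advertisers, let $f(P)=s_1+\dots+s_{|P|}$. Let $G(\sigma)$ be the expectation of $f(P)$ when each $i$ belongs to $P$ independently with probability $\sigma_i$. For scalars $\sigma,q\in[0,1]$ put
$$D(\sigma,q)=(1-\sigma)\ln\frac{1-\sigma}{1-q}+\sigma-q,$$
with $D(1,q)=1-q$ and $D(\sigma,1)=\infty$ for $\sigma<1$. The inequalities $1-1/x\leq\ln x\leq x-1$ give
$$0\leq D(\sigma,q)\leq\frac{(\sigma-q)^2}{1-q}\ \text{ if }q<1,\qquad D(\sigma,q)\leq\sigma-q\ \text{ if }\sigma\geq q.\tag{4.1}$$

**Lemma 4.3.** *If every $D(\sigma_i,q_i)$ is finite, then*
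$$G(q)\leq G(\sigma)+\sum_i\partial_iG(\sigma)\bigl(q_i-\sigma_i+D(\sigma_i,q_i)\bigr).$$

*Proof.* Dughmi, Roughgarden and Yan [2011] showed that $G$ is concave in the coordinates $\lambda_i=-\ln(1-\sigma_i)$. We recall their argument in our case. In these coordinates the Hessian is the expectation of the matrix with entries
$$f(P\cup\{i,j\})-f(P\cup\{i\})-f(P\cup\{j\})+f(P).$$
The function $f$ is a non-negative combination of the functions $\min\{k,|P|\}$. For each of these, the rows and columns indexed by $P$ vanish. The remaining block is minus the identity if $|P|<k-1$, minus the all-ones matrix if $|P|=k-1$, and zero otherwise. Hence the Hessian is negative semidefinite.

The claimed inequality is the tangent bound in these coordinates. For boundary points, apply it to $(1-\varepsilon)\sigma$ and $(1-\varepsilon)q$ and let $\varepsilon\to0$. ∎

For an advertiser with an integrable random score $S\geq0$, write
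$$\sigma(t)=\Pr(S>t),\qquad q(t)=\Pr(\psi>t),\qquad h(T)=\mathbb E[(\psi-T)^+]=\int_T^\infty q(t)\,dt.$$
Say that the score is *$c$-certified* if, for all $T\geq0$,
$$\mathbb E[\psi/c-T;\,S>T]-h(T)\ \geq\ \int_T^\infty D(\sigma(t),q(t))\,dt.\tag{4.2}$$
This property is preserved when $\psi$ and $S$ are multiplied by the same positive constant.

**Lemma 4.4.** *If the pairs $(\psi_i,S_i)$ are independent and $c$-certified, then ranking by $w_iS_i$ gives (2.1) a value of at least $c\cdot\mathrm{OPT}$.*

*Proof.* Absorb $w_i$ into $\psi_i$ and $S_i$. Let $Y_i(t)$ be the expected allocation of $i$ when its score is $t$. This function is bounded and non-decreasing, with $Y_i(0)=0$. It equals $\partial_iG(\sigma(t))$ at all but countably many $t>0$. Integrating over score levels gives
$$\mathrm{OPT}=\int_0^\infty G(q(t))\,dt,\qquad \sum_i\mathbb E[S_iY_i(S_i)]=\int_0^\infty G(\sigma(t))\,dt.$$
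By Lemma 4.3,
$$\mathrm{OPT}\leq\sum_i\Bigl\{\mathbb E[S_iY_i(S_i)]+\int_0^\infty Y_i\,\bigl(q_i-\sigma_i+D(\sigma_i,q_i)\bigr)\,dt\Bigr\}.$$

We claim that the $i$th term is at most $\mathbb E[\psi_iY_i(S_i)]/c$. Both expressions are linear in $Y_i$. When $Y_i$ is the indicator of $(T,\infty)$, the term equals $T\sigma_i(T)+h_i(T)+\int_T^\infty D$, and the claim is (4.2). Taking limits from below gives the claim for the indicator of $[T,\infty)$ with $T>0$. Every bounded non-decreasing function that vanishes at zero is a non-negative mixture of these indicators. Summing over $i$ proves the lemma. ∎

The third lemma is where the form of (3.2) is used.

**Lemma 4.5.** *The score (3.2) is $\gamma$-certified.*

*Proof.* At high levels $T$, Lemma 3.1 makes the left side of (4.2) non-negative. The right side is a correction of relative order $1/T$, and the pivot earns a surplus of the same order. At low levels the steps provide the surplus. The details are in Appendix A. ∎

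Lemmas 4.4 and 4.5, together with equality in (2.1), prove Theorem 4.1. Dughmi et al. prove concavity for every non-negative combination of matroid rank functions, so the same proof covers greedy allocation under any matroid constraint.

When the set of competitors changes greatly from query to query, the steps and the pivot can be dropped.

**Proposition 4.6.** *Suppose each advertiser is eligible independently with probability at most $\delta<1/4$. The score $Au\,\mathbb I\{\psi>0\}$ achieves at least $(1-1/e)(1-4\delta)\,\mathrm{OPT}$.*

*Proof.* See Appendix B. ∎

For revenue, this is the ranking $A_ib_iw_i$ with monopoly reserves. It needs no more information than the auction of Hartline and Roughgarden.

## 5. The Limits of Parametric Rankings

We now show that the constant cannot be improved. In this section the objective is revenue.

**Theorem 5.1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. For every $d\geq1$ there is an auction with i.i.d. regular values and at most $C_\varepsilon^{\,d}$ slots in which every ranking algorithm drawn from a family of pseudo-dimension at most $d$ earns at most $(1-1/e+\varepsilon)\,\mathrm{OPT}$.*

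**Theorem 5.2.** *For every $\varepsilon>0$ and $d\geq1$ there is a distribution over single-slot queries, with i.i.d. regular values and fixed relevances, on which every fixed ranking algorithm drawn from a family of pseudo-dimension at most $d$ earns at most $e^{-1/e}+\varepsilon$ times the expected optimum.*

Both bounds hold for every tie-breaking order, and by linearity for lotteries over rankings. In particular, they apply to the lowest SNE of the GSP auction under every affine ranking.

The two theorems share one construction. It has $L$ widely separated price scales. At each scale, an advertiser's revenue falls sharply at one of $J$ prices, and every combination of such prices occurs. When $L$ is much larger than $d$, the ranking cannot follow these prices, and at a typical scale it does no better than a ranking that ignores them.

**The construction.** Fix a continuous non-decreasing function $\zeta:[0,1]\to[0,1]$ and an integer $J\geq4$. Put
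$$H=J^2,\qquad L=dJ,\qquad \zeta_j=\max\{1/J,\zeta(j/J)\}\quad(1\leq j\leq J).$$
Concatenate all $J^L$ words of length $L$ over $\{1,\dots,J\}$. For $1\leq s\leq LJ^L$, let $\xi_s=\zeta_j$, where $j$ is the $s$th letter of the result. Put $\xi_0=1$.

We specify the distribution of the virtual value. For $0\leq s\leq LJ^L$, *segment* $s$ has virtual value $H^s/\xi_s$ and probability $c\,\xi_sH^{-2s}$. On a last segment $s=LJ^L+1$, of probability $\frac23cH^{-2s}$, the virtual value is uniform on $[H^s,2H^s]$. The normalising constant $c$ lies in $[\frac12,1]$. Virtual values are positive and increase with $s$, and segment $s$ contributes $cH^{-s}$ to their mean.

Let $\hat\varphi$ be the decreasing quantile function of this distribution, and let the value at quantile $q$ be $v(q)=q^{-1}\int_0^q\hat\varphi$. Then $v$ is continuous, with derivative $(\hat\varphi-v)/q<0$. It therefore defines a bounded regular distribution with a positive density and virtual value $\hat\varphi$. Its lowest value is $v(1)\leq2$. All advertisers have this distribution.

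For the word in positions $o+1,\dots,o+L$, create $H^{2(L+o)}$ advertisers of relevance $H^{-o}$. Write $\nu_i=w_i\varphi(\theta_i)$. Such an advertiser is *at scale* $\ell$ if its value lies in segment $o+\ell$, in which case $\nu_i=H^\ell/\xi_{o+\ell}$.

Given a ranking, let $V(k)$ be the expected sum of $\nu_i$ over the first $k$ included advertisers. Let $V^*(k)$ be the same quantity when ranking by $\nu_i$. For $K>0$ and $1\leq\ell\leq L$ define
$$n_\ell=cJ^LH^{2(L-\ell)},\qquad k_\ell(K)=\lceil Kn_\ell\rceil,\qquad r(K)=\frac1L\sum_{\ell=1}^L\frac{V(k_\ell(K))}{H^\ell n_\ell}.$$
Define $r^*(K)$ in the same way from $V^*$.

**Lemma 5.3.** *Every ranking has $r(K)\leq K+3$. For fixed $\zeta$ and $K$, the following hold as $J\to\infty$, uniformly in $d$.*

*(a) If $x\in[0,1]$ and $\int_0^x\zeta<K$, then $r^*(K)\geq x-o(1)$.*

*(b) For each fixed $\mu\geq1$, uniformly over rankings drawn from families of pseudo-dimension at most $d$,*
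$$r(K)\leq\mu K+\max_{0\leq x\leq1}x\bigl(1-\mu\zeta(x)\bigr)+o(1).$$

*Proof.* See Appendix C. ∎

*Proof of Theorem 5.1.* We may assume $\varepsilon<1$. Take $\zeta(x)=(1-1/(ex))^+$, with $\zeta(0)=0$. Then
$$\int_0^1\zeta=1-2/e,\qquad \max_x x(1-\zeta(x))=1/e.$$
Let $K=1-2/e+\varepsilon/2$. Lemma 5.3 gives $r^*(K)\geq1-o(1)$ and, with $\mu=1$, gives $r(K)\leq1-1/e+\varepsilon/2+o(1)$.

Choose slot effects
$$s_k\ \propto\sum_{\ell:\,k\leq k_\ell(K)}\frac1{H^\ell n_\ell}.$$
By (2.1), the ratio of revenue to $\mathrm{OPT}$ is at most $r(K)/r^*(K)$. This is at most $1-1/e+\varepsilon$ for some $J$ depending only on $\varepsilon$. The number of slots is $k_1(K)\leq J^{5L}=(J^{5J})^d$. ∎

*Proof of Theorem 5.2.* Take $\zeta(x)=x^{e-1}$. For $K\leq1/5$, the number $\mu=K^{-(e-1)/e}/e$ is at least one, and the maximum in Lemma 5.3(b) occurs at $x=K^{1/e}$. Thus
$$r(K)\leq K^{1/e}+o(1),\qquad r^*(K)\geq(eK)^{1/e}-o(1).\tag{5.1}$$

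Fix a small $K_0>0$, and let $X$ be exponentially distributed with mean $K_0$. In a query of type $\ell$, each advertiser is eligible independently with probability $\pi_\ell=1-\exp(-1/(K_0n_\ell))$. The included advertiser ranked $j$th in the whole population then wins with probability
$$\pi_\ell(1-\pi_\ell)^{j-1}=\pi_\ell\Pr(k_\ell(X)\geq j).$$
The revenue from this type of query is therefore at most $\pi_\ell\,\mathbb E[V(k_\ell(X))]$, while the optimum is $\pi_\ell\,\mathbb E[V^*(k_\ell(X))]$.

Draw type $\ell$ with probability proportional to $1/(\pi_\ell H^\ell n_\ell)$. The revenue ratio is then at most $\mathbb E[r(X)]/\mathbb E[r^*(X)]$. By (5.1), the bound $r(K)\leq K+3$ and Fatou's lemma, its limit superior as $J\to\infty$ is at most
$$\frac{\mathbb E[X^{1/e};X\leq1/5]+\mathbb E[X+3;X>1/5]}{e^{1/e}\,\mathbb E[X^{1/e};X\leq1/5]}.$$
As $K_0\to0$, the first term of the numerator has order $K_0^{1/e}$ and the second is exponentially small. The expression tends to $e^{-1/e}$. ∎

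For a single auction, the logarithmic dependence on the number of slots in Theorem 5.1 is the right one.

**Proposition 5.4.** *For every auction with $m$ slots and every $\varepsilon\in(0,\frac12)$, step functions with $O(\varepsilon^{-2}\log(m/\varepsilon))$ steps achieve $(1-2\varepsilon)\,\mathrm{OPT}$.*

*Proof.* See Appendix D. ∎

## 6. Related Work

The link between equilibria of the GSP auction and truthful outcomes is due to Aggarwal et al. [2006], Edelman et al. [2007] and Varian [2007]. Roberts et al. [2013] extended it to affine scores. Lahaie and Pennock [2007], Thompson and Leyton-Brown [2013], Roberts et al. [2013] and Golrezaei et al. [2021] study particular parametric rankings. Affine scores are optimal when virtual values are affine. Our results concern the worst case over all regular distributions and the best choice among all parametric families.

The closest positive result is that of Hartline and Roughgarden [2009]. They show that the VCG auction with monopoly reserves earns half the optimal revenue in matroid environments, and hence in position auctions. Reserves alone cannot improve on this.

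Morgenstern and Roughgarden [2015] proposed pseudo-dimension as a measure of an auction's simplicity. Their $t$-level auctions round virtual values to a grid, an idea we use in (3.2) and in Proposition 5.4. Their bounds on the number of levels assume a bounded range of values or a monotone hazard rate. Theorem 5.1 shows that regularity alone does not permit a number of levels independent of the market.

Sequential posted prices achieve $1-1/e$ in matroid environments [Chawla et al. 2010; Yan 2011]. That constant is a correlation gap, which vanishes when there are many identical units. Ours arises in large markets and has a different cause. Beyhaghi et al. [2018] obtain $0.6534$ in position auctions by combining a separate pricing mechanism for each number of units. Theorem 5.1 shows that no single ranking of bounded complexity can match this.

The function $1-e^{x-1}$ comes from online ad allocation [Mehta et al. 2007]. Aggarwal et al. [2011] used it as a random multiplier, and the accounting in Lemma 3.1 resembles the analysis of Devanur et al. [2013]. Random markups have also been used in prior-independent auctions [Fu et al. 2015; Guruganesh et al. 2022]. The function $\zeta$ in the proof of Theorem 5.1 has the same form as the hard distribution of Anari et al. [2014] for budget-feasible procurement. Lemma 4.3 is a consequence of the concavity theorem of Dughmi et al. [2011]. Esfandiari and Hajiaghayi [2026] use a tangent inequality from the same theorem for prophet secretary problems.

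## 7. Conclusion

We have identified the worst-case cost of ranking ads by a formula with boundedly many parameters. Such a formula can always keep a $1-1/e$ fraction of any feasible combination of revenue, welfare and click yield. No parametric family can promise more.

Three questions remain. First, our ranking is not affine, so its guarantee is for truthful payments. We do not know whether GSP prices can attain it, or whether a reserve and a multiplier suffice in every market. Second, the exact constant for one slot lies between $1-1/e$ and $e^{-1/e}$ and is undetermined. Third, our hard distributions are regular but do not have a monotone hazard rate, and it would be useful to know how the constant improves under stronger tail assumptions.

## Appendix

### A. Proof of Lemma 4.5

We work in units with $\mathbb E[\psi^+]=1$. Let $\Delta(T)$ be the left side of (4.2) with $c=\gamma$. Define
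$$\Psi(t)=\mathbb E[\psi;\,\psi>8,\,u>t]\leq1,$$
and, for $T\geq8$,
$$B(T)=\mathbb E[\psi(1-T/u)^+;\,\psi>8]=T\int_T^\infty\frac{\Psi(t)}{t^2}\,dt.$$
Since $\psi\leq u$, we have $B(T)\geq h(T)$.

**Step 1: the correction at high levels.** Let $t\geq8$. A score above 8 occurs only when $\psi>8$, and then $S\leq u$. By (2.2), both $\sigma(t)$ and $q(t)$ are at most $\Pr(\psi>8,u>t)\leq\Psi(t)/t\leq1/8$. Thus (4.1) gives $D(\sigma(t),q(t))\leq\frac87\Psi(t)/t^2$, and
$$\int_T^\infty D\ \leq\ \frac{8B(T)}{7T}\qquad(T\geq8).\tag{A.1}$$

**Step 2: thresholds $T\geq8$.** For a value with $\psi>T$, put $z=T/\psi$ and $x=\Pr(A>T/u)$, where the probability is over $A$ only. By (3.1), $1-z\leq x\leq1$. Also $h(T)=\mathbb E[\psi(1-z);\psi>T]$.

We bound $\mathbb E[\psi/\gamma-T;S>T]$ conditionally on three ranges of the pivot.

- Suppose $Z<\gamma T$. Then $S>T$ exactly when $\psi>\max\{8,Z\}$ and $Au>T$. Lemma 3.1 gives the lower bound $h(T)$.
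- Suppose $\gamma T\leq Z\leq T$. Since $\gamma T\geq4$, this has probability $4\kappa/T$. The event $S>T$ has the same description, and now $\psi/\gamma-T$ is positive on it. Keeping only values with $\psi>T$ gives the lower bound
$$\mathbb E[\psi(1+\kappa-z)x;\ \psi>T].$$
- Suppose $Z>T$, which has probability $4/T$. The event $S>T$ is the disjoint union of $\{\psi>8,Au>T\}$ and $\{\psi>Z,Au\leq T\}$. Apply Lemma 3.1 to the first, and use $\Pr(Z<\psi\mid Z>T)=1-z$ for the second. This gives the lower bound
$$B(T)+\mathbb E[\psi(1+\kappa-z)(1-z)(1-x);\ \psi>T].$$

Combining the three cases,
$$\Delta(T)\geq\frac4T\Bigl(B(T)-h(T)+\mathbb E[\psi\,\Gamma;\ \psi>T]\Bigr),$$
where
$$\Gamma=\kappa\bigl((1+\kappa-z)x-(1-z)\bigr)+(1+\kappa-z)(1-z)(1-x).$$
This expression is affine in $x$. It equals $\kappa^2$ at $x=1$ and $(1-z)(\kappa^2+z-z^2)$ at $x=1-z$. Hence $\Gamma\geq\kappa^2(1-z)$, and
$$\Delta(T)\geq\frac4T\bigl(B(T)-(1-\kappa^2)h(T)\bigr)\geq\frac{4\kappa^2B(T)}T.$$
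As $4\kappa^2>4/3>8/7$, (A.1) proves (4.2).

**Step 3: thresholds $T<8$.** We have $S\geq\min\{\psi,8\}$, so $\sigma(t)\geq q(t)$ for $t<8$. By (4.1) and (A.1),
$$\int_T^\infty D\ \leq\ \int_T^8(\sigma-q)+\tfrac17\,\mathbb E[\psi;\psi>8].$$
Now $T\sigma(T)+\int_T^8\sigma=\mathbb E[\min\{S,8\};S>T]$ and $h(T)-\int_T^8q=h(8)$. Therefore
$$\begin{aligned}
\Delta(T)-\int_T^\infty D&\geq\mathbb E[\psi/\gamma-\min\{S,8\};\,S>T]-h(8)-\tfrac17\mathbb E[\psi;\psi>8]\\
&=\mathbb E[\psi/\gamma-S;\,S>T,\,\psi\leq8]+(\kappa-\tfrac17)\,\mathbb E[\psi;\psi>8].
\end{aligned}$$

If $\frac18<\psi\leq8$, then $S\leq\sqrt2\,\psi$. Both $1/\gamma-\sqrt2$ and $\kappa-\frac17$ exceed $\frac18$. So every value with $\psi>\frac18$ and $S>T$ contributes at least $\psi/8$ to the last expression.

Values with $0<\psi\leq\frac18$ have $S=\frac18$. If $T\geq\frac18$, they do not appear, and the total is non-negative. If $T<\frac18$, every value with $\psi>0$ appears and contributes at least $\psi/8-1/8$. The total is then at least $(\mathbb E[\psi^+]-1)/8=0$. ∎

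### B. Proof of Proposition 4.6

Set $\psi=u=S=0$ when the advertiser is ineligible. Inequality (2.2) and Lemma 3.1 remain valid for upper intervals of eligible values. Put
$$\Psi(t)=\mathbb E[\psi;\psi>0,u>t],\qquad B(T)=\mathbb E[\psi(1-T/u)^+;\psi>0].$$
Both $\sigma(t)$ and $q(t)$ are at most $p(t)=\min\{\delta,\Psi(t)/t\}$, so $D\leq p^2/(1-\delta)$.

For $T>0$ we have $B(T)=T\int_T^\infty\Psi(t)t^{-2}dt\geq\Psi(2T)/2$. Hence
$$\int_T^{2T}p^2\leq\delta\int_T^{2T}\frac{\Psi(t)}t\,dt\leq2\delta B(T),$$
$$\int_{2T}^\infty p^2\leq\int_0^\infty\min\{\delta,\Psi(2T)/t\}^2dt=2\delta\Psi(2T)\leq4\delta B(T).$$
Thus $\int_T^\infty D\leq6\delta B(T)/(1-\delta)$, and this extends to $T=0$ by continuity.

By Lemma 3.1, $\mathbb E[\psi/\gamma-T;S>T]\geq h(T)$. By (3.1), $\mathbb E[\psi;S>T]\geq B(T)$. The score is therefore $c$-certified with $1/c=1/\gamma+6\delta/(1-\delta)$. This gives $c\geq\gamma(1-4\delta)$, and Lemma 4.4 completes the proof. ∎

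### C. Proof of Lemma 5.3

For an advertiser $i$ whose word has offset $o$, let
$$\rho_{i\ell}=\mathbb E[\nu_i;\ i\text{ is at scale }\ell]=cH^{-2o-\ell}.$$
The weight $\omega_i=\rho_{i\ell}/(H^\ell n_\ell)$ does not depend on $\ell$, and these weights sum to $J^{-L}$ over the advertisers of each word.

The segments above scale $\ell$ contribute at most $\rho_{i\ell}/(H-1)$ to $\mathbb E[\nu_i]$. On the segments below it, $\nu_i\leq H^\ell/J$. It follows that
$$\sum_i\mathbb E[(\nu_i-H^\ell)^+]\leq2H^\ell n_\ell.\tag{C.1}$$
Thus $V(k)\leq H^\ell(k+2n_\ell)$, which gives $r(K)\leq K+3$. Note also that $n_\ell\geq J^J/2$ for all $\ell$ and $d$.

**Part (a).** Fix $\ell$. Mark an advertiser if it is at scale $\ell$ and the $\ell$th letter of its word is at most $xJ$. The expected number of marked advertisers is
$$\frac{n_\ell}J\sum_{j\leq xJ}\zeta_j=n_\ell\Bigl(\int_0^x\zeta+o(1)\Bigr).$$
The expected sum of $\nu_i$ over them is $H^\ell n_\ell(x-o(1))$.

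By Chebyshev's inequality, for each $i$ the probability that at least $k_\ell(K)$ other advertisers are marked is $o(1)$. This event is independent of $\theta_i$. Selecting all marked advertisers whenever there are at most $k_\ell(K)$ of them shows that $V^*(k_\ell(K))\geq H^\ell n_\ell(x-o(1))$.

**Part (b).** We replace competition by a fixed score threshold at each scale, bound what one advertiser can contribute, and then count the ways in which the family can respond to the thresholds.

*Step 1: thresholds.* Fix $\ell$ and write $k=k_\ell(K)$. Let $t_\ell$ be the least $t\geq0$ for which the expected number of scores above $t$ is at most $k+k^{2/3}$.

If $t_\ell=0$, *accept* all positive scores and put $i_\ell=0$. Otherwise, accept advertiser $i$ if its score exceeds $t_\ell$, or if its score equals $t_\ell$ and $i\leq i_\ell$. Here $i_\ell\geq0$ is the least index that brings the expected number accepted to at least $k+k^{2/3}$. In both cases this expected number $\Lambda$ is at most $k+k^{2/3}+1$, and accepted advertisers outrank all others.

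An included advertiser can be among the first $k$ without being accepted only if $t_\ell>0$ and fewer than $k$ others are accepted. That event is independent of its own value. It implies that at most $k$ advertisers are accepted in all, which by Chebyshev's inequality has probability at most $3k^{-1/3}$. Using $\nu_i\leq H^\ell+(\nu_i-H^\ell)^+$ and (C.1), such advertisers contribute at most $3k^{-1/3}H^\ell(k+2n_\ell)$ to $V(k)$.

Define
$$P_{i\ell}=\mathbb E[\nu_i-\mu H^\ell;\ i\text{ is accepted}].$$
Since $\nu_i>0$, accepted advertisers contribute at most $\mu H^\ell\Lambda+\sum_iP_{i\ell}$. Therefore
$$r(K)\leq\mu K+\sum_i\omega_i\,\frac1L\sum_{\ell=1}^L\frac{P_{i\ell}}{\rho_{i\ell}}+o(1).\tag{C.2}$$

*Step 2: one advertiser.* Consider the $J$ test bids $b_iw_i=H^\ell J/j$ for $1\leq j\leq J$. Let $g_{i\ell}$ be the number of them at which $i$ would be accepted. We claim that
$$\frac{P_{i\ell}}{\rho_{i\ell}}\leq\chi(g_{i\ell},\xi_{o+\ell})+\frac2J,\qquad\text{where }\ \chi(g,\xi)=\Bigl(1-\frac{\mu g}J\Bigr)^+\mathbb I\Bigl\{\xi<\frac{g+2}J\Bigr\}.\tag{C.3}$$

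Drop the indices, and let $q$ be the probability of acceptance. We may assume $q>0$. Put
$$p=w\,v(q),\qquad \eta=H^\ell/p,\qquad \Pi=pq.$$
The accepted values form an upper interval, so $\Pi=\mathbb E[\nu;\text{accepted}]$ and $P=\Pi(1-\mu\eta)$. If $\eta\geq1$, then $P\leq0$ and (C.3) holds.

Suppose $\eta<1$. Then $q<1$, because $wv(1)\leq2<H^\ell$. Thus bids per impression above $p$ are accepted and those below $p$ are not. This gives
$$g/J\leq\eta\leq(g+1)/J.$$
The bounds on the segments above and below scale $\ell$, together with $H^\ell q=\Pi\eta$, give
$$\Pi\leq\frac{\rho H}{H-1}+\frac{\Pi\eta}J,\qquad \Pi\leq\frac{\rho}{H-1}+\frac{\Pi\eta}\xi.$$

The first inequality implies $\Pi\leq(1+2/J)\rho$, since $J\geq4$. Hence $P/\rho\leq(1-\mu g/J)^++2/J$. If $\xi\geq(g+2)/J$, then $1-\eta/\xi\geq1/J$, and the second inequality gives $P\leq\Pi\leq2\rho/J$. This proves (C.3).

Let $M=\max_xx(1-\mu\zeta(x))\geq0$. For a uniformly random letter $j$ and any fixed $g$,
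$$\mathbb E[\chi(g,\zeta_j)]\leq M+2\mu/J.\tag{C.4}$$
To see this, let $x$ be the fraction of letters with $\zeta_j<(g+2)/J$. If $x>0$, then $\zeta(x)<(g+2)/J$, so $x(1-\mu g/J)\leq x(1-\mu\zeta(x))+2\mu/J$.

*Step 3: counting responses.* The vector $(g_{i1},\dots,g_{iL})$ is determined by two pieces of information. One is the position of $i$ relative to $i_1,\dots,i_L$, which has at most $L+1$ possibilities. The other is the outcome of the $2JL$ tests $y_i(z)>t_\ell$ and $y_i(z)\geq t_\ell$ at the test bids. There are finitely many advertisers, so each strict test can be replaced by a weak one at a slightly larger threshold.

By Sauer's lemma [Sauer 1972], a family of pseudo-dimension at most $d$ gives at most $(eN/d)^d$ outcomes on $N\geq d$ tests. The vectors therefore lie in a set $\mathcal G$ with
$$|\mathcal G|\leq(L+1)(2eJ^2)^d.$$

We use the following standard consequence of Hoeffding's lemma [Boucheron et al. 2013, Chapter 2]. Suppose each of $N$ random variables has mean at most $a$ and is an average of $L$ independent variables in $[0,1]$. Then their maximum has mean at most $a+\sqrt{\ln N/(2L)}$.

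Let $(j_1,\dots,j_L)$ be a uniformly random word. Its letters are independent, and each word has total weight $J^{-L}$. By (C.3) and (C.4), the sum in (C.2) is at most
$$\mathbb E\Bigl[\max_{g\in\mathcal G}\frac1L\sum_{\ell=1}^L\chi(g_\ell,\zeta_{j_\ell})\Bigr]+\frac2J\ \leq\ M+\frac{2\mu+2}J+\sqrt{\frac{\ln|\mathcal G|}{2L}}.$$
Since $L=dJ$, this is $M+o(1)$, uniformly in $d$. ∎

### D. Proof of Proposition 5.4

Write $\nu_i=w_i\psi_i$. Let $N(t)$ be the number of advertisers with $\nu_i>t$, and let $Q(t)=\mathbb E[N(t)]$. Put $c_j=\varepsilon(1+\varepsilon^2)^j$ for $j=0,1,\dots$, stopping at the first term that is at least $m/\varepsilon$. Let $t_j$ be the least $t\geq0$ with $Q(t)\leq c_j$.

Exclude bids below the support and bids with $\nu_i\leq0$. Give all other bids the score
$$1+\sum_j\bigl(\mathbb I\{\nu_i\geq t_j\}+\mathbb I\{\nu_i>t_j\}\bigr).$$
This has the stated number of steps.

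It suffices to show the following for all $t>0$ and $k\leq m$: the expected number of advertisers among the first $k$ with $\nu_i>t$ is at least $(1-2\varepsilon)\mathbb E[\min\{k,N(t)\}]$. Integrating over $t$ and summing with weights $s_k-s_{k+1}$ then proves the proposition.

Any sum $N$ of independent indicators satisfies
$$\mathbb E[\min\{k,N\}]\geq k\,\mathbb E[1-(1-1/k)^N]\geq k(1-e^{-\mathbb E[N]/k})\geq\tfrac12\min\{k,\mathbb E[N]\}.\tag{D.1}$$

If $Q(t)\leq\varepsilon$, then $t\geq t_0$. An advertiser with $\nu_i>t$ is ranked first unless another has $\nu>t_0$, which has probability at most $\varepsilon$.

Otherwise, let $j$ be the largest index with $c_j<Q(t)$. Then $t<t_j$. The advertisers with $\nu_i\geq t_j$ outrank all others, and their number $N'\leq N(t)$ has mean at least $c_j$. If $c_j\geq k/\varepsilon$, then (D.1) gives $\mathbb E[\min\{k,N'\}]\geq(1-\varepsilon)k$. If not, then $Q(t)\leq(1+\varepsilon^2)c_j$, and by (D.1),
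$$\mathbb E[N(t)-N']\leq\varepsilon^2c_j\leq\varepsilon\min\{k,Q(t)\}\leq2\varepsilon\,\mathbb E[\min\{k,N(t)\}].$$
The required bound follows in each case. ∎
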